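\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,bm}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\du}{\dot{\bar u}}
\DeclareMathOperator*{\argmin}{argmin}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof for laminates with cohesive interface]{A short proof of existence of energetic evolutions\\ for damageable laminates with cohesive interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonetti, Cavaterra, Freddi and Riva on existence and temporal regularity of energetic evolutions for two damageable layers joined by a cohesive interface. The convexity of the total energy is used on the time--discrete minimisers, before any limit is taken. A subsequence then converges uniformly in time and space, so the maximal slip passes to the limit and no fictitious history variable arises. By an independent argument, which needs no convexity, we also show that the fictitious variable of an arbitrary generalised energetic evolution equals the maximal slip up to the threshold of complete delamination. Neither proof uses the Euler--Lagrange equations.
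\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A hybrid laminate is made of brittle layers of different stiffness glued to one another. When it is stretched the layers deteriorate and slide, and the interplay of these two mechanisms decides whether failure is abrupt or gradual. In the one--dimensional model of Alessi and Freddi \cite{AF} two layers have displacements $u_i$ and irreversible damage variables $\alpha_i$, and the energy is
\[
\underbrace{\sum_{i=1}^2\frac12\int_0^L\! E_i(\alpha_i)(u_i')^2\d x}_{\text{elasticity}}
+\underbrace{\sum_{i=1}^2\int_0^L\!\Big(\frac12(\alpha_i')^2+w_i(\alpha_i)\Big)\d x}_{\text{damage}}
+\underbrace{\int_0^L\!\varphi(\delta,\delta_h)\d x}_{\text{interface}}.
\]
Here $\delta=|u_1-u_2|$ is the slip and $\delta_h$ is the largest slip attained so far.

Energetic evolutions, namely curves of global minimisers which satisfy an energy balance, are usually built by time--discretisation \cite{MRbook}. The standard compactness argument yields displacements converging along time--dependent subsequences, which is too little to pass to the limit in a supremum over past times. One obtains only a \emph{generalised} evolution, where $\delta_h$ is replaced by a fictitious variable $\gamma\ge\delta_h$. The same issue occurs for cohesive cracks with prescribed path \cite{CT,DMZ}; for memory variables on unprescribed cracks see \cite{CF}.

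The main theorem of Bonetti, Cavaterra, Freddi and Riva \cite[Theorem~4.8]{BCFR} states that the discrete scheme does produce a true energetic evolution, absolutely continuous in time, if the convexity of the elastic energy outweighs the concavity of the cohesive one. Their proof has four stages. They construct a generalised evolution by Helly's theorem and an approximation of the work by Riemann sums. They derive its Euler--Lagrange conditions and differentiate the energy balance. They prove temporal regularity of $\bm u$, $\bm\alpha$ and $\gamma$. Finally they combine these facts to identify $\gamma$ with $\delta_h$ \cite[Theorem~4.7]{BCFR}. We know of no other proof. The extension to plates in \cite{Riv} again uses Helly's theorem and a convexity condition, while \cite{FR} dispenses with convexity but deals with generalised solutions.

Here we use convexity at the discrete level. Two consecutive discrete states minimise the energy with \emph{the same} history variable, at two consecutive times. When the two minimality conditions are added the cohesive terms cancel, and the distance between the states is bounded by the variation of the load. Hence a subsequence of the discrete slips converges uniformly in time and space, and so do the running maxima. The same two inequalities give the energy balance. This one estimate replaces the four stages above. It also makes the strict monotonicity of $\varphi$ in the history variable unnecessary, and it identifies the limit of the history variables even beyond complete delamination.

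Theorem~4.7 of \cite{BCFR} concerns all generalised evolutions, not only limits of the scheme. We no longer need it, but we give a short proof of it too, so that nothing is lost. The point is that stability and energy balance leave no energy available for $\gamma$ to grow above the slip. This argument uses neither convexity nor temporal regularity, so the result is stronger than the original one.

Several ingredients are borrowed. Bounding discrete increments by uniform convexity is a classical device for rate--independent systems, due to Mielke and Theil \cite{MT}, see also \cite[Chapter~3]{MRbook}. Our observation is that the history variable does not disturb this bound, and that the bound settles the identification problem. The convexity computation in Lemma~\ref{convexity} is the one in \cite[Proposition~4.5]{BCFR}, which builds on \cite{TM}. The competitors for the damage variable come from \cite{MR}, and the convention of building the maximum $\gamma\vee\delta$ into the energy from \cite{Riv}. Identifying a history variable by playing stability against the energy balance goes back to \cite{CT,DMZ}; in \cite[Theorem~2.12]{BCFR} this is done for densities $\varphi_1(y)+\varphi_2(z)$, and a truncation lets us treat general densities. Apart from the side Remark~\ref{nonconvex}, we rely only on textbook analysis.

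Section~\ref{secsetting} contains the model and the assumptions. The main result, Theorem~\ref{mainthm}, is proved in Section~\ref{secexistence}. Section~\ref{secequivalence} deals with arbitrary generalised evolutions.

\section{Setting of the Problem}\label{secsetting}

Let $T,L>0$. Primes and dots stand for derivatives in space and time, $\vee$ and $\wedge$ for maximum and minimum, and $\|\cdot\|_2$, $\|\cdot\|_\infty$ for the $L^2$ and uniform norms on $(0,L)$. A map $f$ with values in a Banach space $Y$ belongs to $AC([0,T];Y)$ if $\|f(t)-f(s)\|_Y\le\int_s^tg\d\tau$ for some $g\in L^1(0,T)$ and all $s\le t$. The constants $C$ may change from line to line, but never depend on times or on partitions.

\subsection{The variables}
Both layers are clamped at $x=0$ and undergo a prescribed displacement $\bar u\in AC([0,T])$ at $x=L$. At time $t$ we therefore write
\[
u_i(x)=v_i(x)+\frac{\bar u(t)}{L}x,\qquad v_i\in H^1_0(0,L),\quad i=1,2.
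\]
A state is a pair $q=(\bm v,\bm\alpha)$ in the Hilbert space $X:=[H^1_0(0,L)]^2\times[H^1(0,L)]^2$, normed by $\|q\|^2:=\|\bm v'\|_2^2+\|\bm\alpha\|_{H^1}^2$. Recall that $X$ embeds compactly into $[C^0([0,L])]^4$. The admissible states, and those accessible from a given $q$, form the closed convex sets
\[
\mc Q:=\{q\in X\mid 0\le\alpha_i\le1,\ i=1,2\},\qquad
\mc A(q):=\{\widetilde q\in\mc Q\mid\widetilde\alpha_i\ge\alpha_i,\ i=1,2\}.
\]
The slip of $q$ is $\delta:=|v_1-v_2|=|u_1-u_2|$. Indices and arguments attached to $q$ carry over to $\bm v$, $\bm\alpha$ and $\delta$. The history slip of a curve $q\colon[0,T]\to\mc Q$ and the variation of the load are
\[
\delta_h(t,x):=\sup_{s\in[0,t]}\delta(s,x),\qquad V(t):=\int_0^t|\du(\tau)|\d\tau.
\]

\subsection{The energies}
Set $\mc T:=\{(y,z)\in\R^2\mid z\ge y\ge0\}$. We always assume:
\begin{itemize}
\item[(H0)] $E_i\in C^0([0,1])$ is positive, $w_i\in C^0([0,1])$ and $\varphi\in C^0(\mc T)$ are non-negative, and $\varphi(y,\cdot)$ is non-decreasing for every $y\ge0$.
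\end{itemize}
The elastic, damage and cohesive energies are
\begin{gather*}
\mc E[\bm u,\bm\alpha]:=\sum_{i=1}^2\frac12\int_0^L\!E_i(\alpha_i)(u_i')^2\d x,\qquad
\mc D[\bm\alpha]:=\sum_{i=1}^2\int_0^L\!\Big(\frac12(\alpha_i')^2+w_i(\alpha_i)\Big)\d x,\\
\mc K[\delta,\gamma]:=\int_0^L\varphi(\delta,\gamma)\d x.
\end{gather*}
For $t\in[0,T]$, $q\in\mc Q$ and a non-negative $\gamma\in C^0([0,L])$ we define the total energy and the mean total stress by
\[
\mc F[t,q,\gamma]:=\mc E[\bm u,\bm\alpha]+\mc D[\bm\alpha]+\mc K[\delta,\gamma\vee\delta],\qquad
S[t,q]:=\frac1L\sum_{i=1}^2\int_0^L\!E_i(\alpha_i)u_i'\d x.
\]
Three properties follow directly from the definitions and (H0); the last one uses the uniform continuity of $\varphi$ on bounded sets.
\begin{itemize}
\item[(F1)] $\mc F$ is non-decreasing in $\gamma$, and $\mc F[t,q,\gamma]=\mc F[t,q,\gamma\vee\delta]$.
\item[(F2)] $\mc F[t,q,\gamma]-\mc F[s,q,\gamma]=\int_s^t\du(\tau)S[\tau,q]\d\tau$.
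\item[(F3)] $\mc F[t,\cdot,\gamma]$ is continuous and coercive on $\mc Q$. If $t_n\to t$ and $\gamma_n\to\gamma$ uniformly, then $\mc F[t_n,\cdot,\gamma_n]\to\mc F[t,\cdot,\gamma]$ uniformly on bounded subsets of $\mc Q$.
\end{itemize}

With $\psi(z):=\varphi(z,z)$, the convexity assumptions read as follows.
\begin{itemize}
\item[(H1)] $E_i\in C^2([0,1])$ is convex and $m_i:=\min_{[0,1]}\big(\frac12E_i''E_i-(E_i')^2\big)>0$. In particular $E_i''>0$, and we set $M_i:=\max_{[0,1]}E_i''$.
\item[(H2)] For some $\mu>0$ the functions $y\mapsto w_i(y)-\frac\mu2y^2$ are convex.
\item[(H3)] $\psi\in C^1([0,+\infty))$, and $z\mapsto\psi(z)+\frac\lambda2z^2$ is convex for some $\lambda>0$. For every $z>0$ the function $\varphi(\cdot,z)\in C^1([0,z])$ is convex and non-decreasing, and $\partial_y\varphi(z,z)=\psi'(z)$.
\item[(H4)] $\displaystyle\kappa:=\frac{m_1}{M_1}\wedge\frac{m_2}{M_2}>\lambda\frac{L^2}{\pi^2}$.
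\end{itemize}
The threshold of complete delamination is
\[
\bar\delta:=\inf\{z>0\mid\psi\text{ is constant in }[z,+\infty)\}\in[0,+\infty].
\]
Strict monotonicity below this threshold will be required only in Section~\ref{secequivalence}:
\begin{itemize}
\item[(H5)] For every compact set $K\subset\{0\le y<z<\bar\delta\}$ there is $C_K>0$ such that $\varphi(y,z_2)-\varphi(y,z_1)\ge C_K(z_2-z_1)$ whenever $(y,z_1),(y,z_2)\in K$ and $z_1\le z_2$.
\end{itemize}

\begin{rmk}\label{hypotheses}
The hypotheses of \cite[Theorems~4.7 and~4.8]{BCFR} include (H1)--(H5) and all of (H0) except the monotonicity of $\varphi(y,\cdot)$, which they imply. Indeed, for $z>\bar\delta$ condition (H3) gives $0\le\partial_y\varphi(\cdot,z)\le\psi'(z)=0$, whence $\varphi(\cdot,z)\equiv\psi(\bar\delta)$. So the continuous function $\varphi(y,\cdot)$ is constant in $(y\vee\bar\delta,+\infty)$, and by (H5) it increases in $(y,\bar\delta)$. The further conditions imposed there on $w_i$, $\varphi(0,\cdot)$ and $\partial_y\varphi$ will not be used.
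\end{rmk}

\subsection{Energetic evolutions}
We call $(q,\gamma)$ \emph{stable at time $t$} if $\gamma\ge\delta$ and $q$ minimises $\mc F[t,\cdot,\gamma]$ in $\mc A(q)$. Since $\|\bm u'\|_2^2=\|\bm v'\|_2^2+2\bar u(t)^2/L$, comparison with the state $(\bm 0,\bm\alpha)$ shows that stable pairs satisfy
\begin{equation}\label{apriori}
\frac\eps2\|\bm v'\|_2^2\le\mc E[\bm u,\bm\alpha]\le C+\mc K[0,\gamma]-\mc K[\delta,\gamma],\qquad\text{where }\eps:=\min_{i=1,2}\min_{[0,1]}E_i>0.
\end{equation}

\begin{defi}\label{defevolution}
A map $(q,\gamma)\colon[0,T]\to\mc Q\times C^0([0,L])$ is a \textbf{generalised energetic evolution} starting from $q^0\in\mc Q$ if:
\begin{itemize}
\item[(ID)] $q(0)=q^0$ and $\gamma(0)=\delta^0$;
\item[(IR)] $\alpha_1$, $\alpha_2$ and $\gamma$ are non-decreasing in time;
\item[(GS)] $(q(t),\gamma(t))$ is stable at time $t$, for every $t\in[0,T]$;
\item[(EB)] $\tau\mapsto\du(\tau)S[\tau,q(\tau)]$ is integrable and, for every $t\in[0,T]$,
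\[
\mc F[t,q(t),\gamma(t)]=\mc F[0,q^0,\delta^0]+\int_0^t\du(\tau)S[\tau,q(\tau)]\d\tau.
\]
\end{itemize}
We call $q$ an \textbf{energetic evolution} if this holds with $\gamma=\delta_h$.
\end{defi}

These are Definitions~1.8 and~1.5 of \cite{BCFR}, written in terms of $\bm v$ instead of $\bm u$.

\section{Existence Result}\label{secexistence}

In this section (H0)--(H4) are in force, and $q^0\in\mc Q$ is such that $(q^0,\delta^0)$ is stable at time $0$. We begin with two consequences of stability.

\begin{lemma}[\textbf{Uniform Convexity}]\label{convexity}
There are $c,C>0$ such that, for all $t$ and $\gamma$, the functional $\mc F[t,\cdot,\gamma]-c\|\cdot\|^2$ is convex on $\mc Q$ and, if $(q,\gamma)$ is stable at time $t$,
\begin{subequations}
\begin{align}
\mc F[t,q,\gamma]+c\|\widetilde q-q\|^2&\le\mc F[t,\widetilde q,\gamma]&&\text{for all }\widetilde q\in\mc A(q),\label{improved}\\
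|S[\tau,\widetilde q]-S[\tau,q]|&\le C\|\widetilde q-q\|&&\text{for all }\widetilde q\in\mc Q,\ \tau\in[0,T].\label{lipschitz}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Let $c:=(\kappa-\lambda L^2/\pi^2)\wedge\frac{\mu\wedge1}{2}$, which is positive by (H4), and write
\begin{align*}
\mc F-c\|q\|^2={}&\Big(\mc E-\kappa\|\bm v'\|_2^2\Big)+\Big(\mc K[\delta,\gamma\vee\delta]+\frac\lambda2\|\delta\|_2^2\Big)\\
&+\Big(\mc D-c\|\bm\alpha\|_{H^1}^2\Big)+\Big((\kappa-c)\|\bm v'\|_2^2-\frac\lambda2\|v_1-v_2\|_2^2\Big).
\end{align*}
We check that each bracket is convex. Up to a constant, the first is the sum of the integrals of $f_i(\alpha_i,u_i')$, where $f_i(a,p):=(\frac12E_i(a)-\kappa)p^2$. By (H1) and the definition of $\kappa$ we have $\frac12E_i''(E_i-2\kappa)\ge(E_i')^2$. Hence the Hessian
\[
D^2f_i(a,p)=\begin{pmatrix}\frac12E_i''(a)p^2&E_i'(a)p\\E_i'(a)p&E_i(a)-2\kappa\end{pmatrix}
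\]
has non-negative diagonal entries and determinant, and $f_i$ is convex.

For the second, fix $z\ge0$ and let $g(y):=\varphi(y,z\vee y)+\frac\lambda2y^2$ for $y\ge0$. By (H3), $g$ is convex in $[0,z]$ and in $[z,+\infty)$ and is of class $C^1$, so it is convex. It is also non-decreasing, because $\partial_y\varphi\ge0$ and $\psi'(y)=\partial_y\varphi(y,y)$ for $y>0$. Thus $r\mapsto g(|r|)$ is convex on $\R$, as required.

The third bracket is convex by (H2). The fourth is a quadratic form, which is non-negative by the Poincar\'e inequality $\|v_1-v_2\|_2^2\le\frac{L^2}{\pi^2}\|v_1'-v_2'\|_2^2\le\frac{2L^2}{\pi^2}\|\bm v'\|_2^2$.

Now let $(q,\gamma)$ be stable. Comparing $q$ with $q+\theta(\widetilde q-q)\in\mc A(q)$, for $\theta\in(0,1)$, gives
\[
\mc F[t,q,\gamma]\le(1-\theta)\mc F[t,q,\gamma]+\theta\mc F[t,\widetilde q,\gamma]-c\,\theta(1-\theta)\|\widetilde q-q\|^2.
\]
Rearranging, dividing by $\theta$ and letting $\theta\to0$ we get \eqref{improved}. Finally $\mc K[0,\gamma]\le\mc K[\delta,\gamma]$ by (H3), so $\|\bm v'\|_2\le C$ by \eqref{apriori}. As $E_i$ is Lipschitz, \eqref{lipschitz} follows from
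\[
E_i(\widetilde\alpha_i)\widetilde u_i'-E_i(\alpha_i)u_i'=E_i(\widetilde\alpha_i)(\widetilde v_i'-v_i')+\big(E_i(\widetilde\alpha_i)-E_i(\alpha_i)\big)u_i'.\qedhere
\]
\end{proof}

\subsection{Time-discretisation}
We use the same scheme as \cite{BCFR}. Take any sequence of partitions $0=t_0<t_1<\dots<t_n=T$ whose mesh tends to zero; the dependence on $n$ is left implicit. Starting from $q^0$ and $\gamma^0:=\delta^0$, let
\begin{equation}\label{scheme}
q^k:=\argmin_{\mc A(q^{k-1})}\mc F[t_k,\cdot,\gamma^{k-1}],\qquad\gamma^k:=\gamma^{k-1}\vee\delta^k,\qquad k=1,\dots,n.
\end{equation}
The minimiser exists and is unique, since the functional is continuous, coercive and strictly convex. We set $e^k:=\mc F[t_k,q^k,\gamma^k]$ and $\Delta_k:=V(t_k)-V(t_{k-1})$. The next estimate is the core of the proof.

\begin{prop}[\textbf{Discrete Estimates}]\label{discrete}
For $k=1,\dots,n$ the pair $(q^k,\gamma^k)$ is stable at time $t_k$, and
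\begin{equation}\label{increments}
\|q^k-q^{k-1}\|\le C\Delta_k,\qquad
\bigg|e^k-e^{k-1}-\int_{t_{k-1}}^{t_k}\du(\tau)S[\tau,q^{k-1}]\d\tau\bigg|\le C\Delta_k^2.
\end{equation}
\end{prop}

\begin{proof}
By (F1) and \eqref{scheme}, for every $\widetilde q\in\mc A(q^k)\subseteq\mc A(q^{k-1})$ we have
\[
e^k=\mc F[t_k,q^k,\gamma^{k-1}]\le\mc F[t_k,\widetilde q,\gamma^{k-1}]\le\mc F[t_k,\widetilde q,\gamma^k],
\]
which is stability. Recall that for $k=0$ stability is an assumption. We may thus test \eqref{improved} at time $t_{k-1}$ with $q^k$, and the minimality of $q^k$ with $q^{k-1}$:
\[
e^{k-1}+c\|q^k-q^{k-1}\|^2\le\mc F[t_{k-1},q^k,\gamma^{k-1}],\qquad e^k\le\mc F[t_k,q^{k-1},\gamma^{k-1}].
\]
By (F2) and the equality $e^k=\mc F[t_k,q^k,\gamma^{k-1}]$, these two inequalities read
\begin{equation}\label{twosided}
c\|q^k-q^{k-1}\|^2+\int_{t_{k-1}}^{t_k}\!\du\,S[\tau,q^k]\d\tau\le e^k-e^{k-1}\le\int_{t_{k-1}}^{t_k}\!\du\,S[\tau,q^{k-1}]\d\tau.
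\end{equation}
By \eqref{lipschitz} the two integrals differ by at most $C\Delta_k\|q^k-q^{k-1}\|$, which gives the first estimate in \eqref{increments}. Consequently they differ by at most $C\Delta_k^2$, and the second estimate follows because $e^k-e^{k-1}$ lies between them.
\end{proof}

For $t\in[0,T]$ let $\tau_n(t)=t_k$ be the last node not exceeding $t$, and set $q_n(t):=q^k$, $\gamma_n(t):=\gamma^k$ and $e_n(t):=e^k$. Since $V$ is uniformly continuous, $\omega_n:=\max_k\Delta_k$ tends to zero. Summing \eqref{increments} we obtain, for $0\le s\le t\le T$,
\begin{subequations}
\begin{gather}
\|q_n(t)-q_n(s)\|\le C\big(V(t)-V(s)+\omega_n\big),\label{equicontinuity}\\
\bigg|e_n(t)-e^0-\int_0^{\tau_n(t)}\du(\tau)S[\tau,q_n(\tau)]\d\tau\bigg|\le C\omega_nV(T).\label{discretebalance}
\end{gather}
\end{subequations}

\subsection{Uniform convergence}
Estimate \eqref{equicontinuity} provides exactly the kind of convergence under which running maxima pass to the limit.

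\begin{prop}\label{limits}
Every subsequence of $(q_n)$ has a further subsequence, not relabelled, along which, for some $q\colon[0,T]\to\mc Q$ with history slip $\delta_h$:
\begin{itemize}
\item[(a)] $q_n\to q$ uniformly in $[0,T]\times[0,L]$, and $q_n(t)\rightharpoonup q(t)$ in $X$ for every $t$;
\item[(b)] $\gamma_n\to\delta_h$ uniformly in $[0,T]\times[0,L]$.
\end{itemize}
\end{prop}

\begin{proof}
We follow the Ascoli--Arzel\`a argument. By \eqref{equicontinuity} with $s=0$ the states $q_n(t)$ are bounded in $X$, so a diagonal subsequence converges in $[C^0([0,L])]^4$ at every rational time. Given $\eta>0$, choose a finite set $J$ of rational times such that each $t$ has some $r\in J$ with $|V(t)-V(r)|\le\eta$. By \eqref{equicontinuity},
\[
\sup_{t\in[0,T]}\|q_n(t)-q_m(t)\|_\infty\le\max_{r\in J}\|q_n(r)-q_m(r)\|_\infty+C(2\eta+\omega_n+\omega_m).
\]
So the subsequence is uniformly Cauchy, and together with the bound in $X$ this proves (a). By construction $\gamma_n(t,x)=\max_{s\in[0,t]}\delta_n(s,x)$. Therefore $\sup|\gamma_n-\delta_h|\le\sup|\delta_n-\delta|$, with both suprema over $[0,T]\times[0,L]$, and (b) follows.
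\end{proof}

\subsection{Existence of energetic evolutions}
By Remark~\ref{hypotheses}, the following statement contains \cite[Theorem~4.8]{BCFR}.

\begin{thm}[\textbf{Existence and Regularity of Energetic Evolutions}]\label{mainthm}
Assume (H0)--(H4), let $\bar u\in AC([0,T])$, and let $(q^0,\delta^0)$ be stable at time $0$. Then every limit $q$ given by Proposition~\ref{limits} is an energetic evolution starting from $q^0$, and the limit of the discrete history variables is its history slip $\delta_h$. Moreover
\begin{equation}\label{regularity}
\|q(t)-q(s)\|+\|\delta_h(t)-\delta_h(s)\|_\infty\le C\int_s^t|\du(\tau)|\d\tau\quad\text{for }0\le s\le t\le T.
\end{equation}
In particular $\bm u,\bm\alpha\in AC([0,T];[H^1(0,L)]^2)$ and $\delta_h\in AC([0,T];C^0([0,L]))$.
\end{thm}

\begin{proof}
By (b) the limit of $\gamma_n$ is $\delta_h$, and each $\delta_h(t)$ is continuous. Conditions (ID) and (IR) pass to pointwise limits. The bound on $q$ in \eqref{regularity} follows from \eqref{equicontinuity} and the weak lower semicontinuity of the norm. The bound on $\delta_h$ then follows from
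\[
0\le\delta_h(t,x)-\delta_h(s,x)\le\sup_{r\in[s,t]}\|\delta(r)-\delta(s)\|_\infty.
\]

To prove (GS), fix $t$ and $\widetilde q\in\mc A(q(t))$, and set $\eta_n:=\|\bm\alpha_n(t)-\bm\alpha(t)\|_\infty\to0$. Define $\widetilde q_n\in\mc A(q_n(t))$ by keeping $\widetilde{\bm v}$ and replacing $\widetilde\alpha_i$ with $(\widetilde\alpha_i+\eta_n)\wedge1$. The latter function has derivative $\widetilde\alpha_i'\,\mathbf 1_{\{\widetilde\alpha_i<1-\eta_n\}}$, and $\widetilde\alpha_i'=0$ a.e.\ in $\{\widetilde\alpha_i=1\}$, so $\widetilde q_n\to\widetilde q$ strongly in $X$. Discrete stability gives
\[
e_n(t)=\mc F[\tau_n(t),q_n(t),\gamma_n(t)]\le\mc F[\tau_n(t),\widetilde q_n,\gamma_n(t)].
\]
By (F3) and (b), replacing $\tau_n(t)$ with $t$ and $\gamma_n(t)$ with $\delta_h(t)$ changes both sides by $o(1)$. The functional $\mc F[t,\cdot,\delta_h(t)]$ is continuous and convex, hence weakly lower semicontinuous. Therefore
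\[
\mc F[t,q(t),\delta_h(t)]\le\liminf_{n\to+\infty}e_n(t)\le\limsup_{n\to+\infty}e_n(t)\le\mc F[t,\widetilde q,\delta_h(t)].
\]
This proves (GS). The choice $\widetilde q=q(t)$ also shows that $e_n(t)\to\mc F[t,q(t),\delta_h(t)]$.

Finally, the quantities $S[\tau,q_n(\tau)]$ are uniformly bounded. They converge to $S[\tau,q(\tau)]$ for every $\tau$, because $\bm\alpha_n(\tau)$ converges uniformly and $\bm v_n(\tau)'$ converges weakly in $L^2$. Dominated convergence in \eqref{discretebalance} yields (EB).
\end{proof}

\begin{rmk}
The time--dependent extraction of displacements in \cite[Proposition~2.5 and Remark~2.6]{BCFR} produces no other limits. Suppose that $\gamma_n(t)$ and $\bm\alpha_n(t)$ converge for every $t$ along some subsequence. Any two limits drawn from it by Proposition~\ref{limits} share $\bm\alpha$ and $\delta_h$, so they coincide by \eqref{improved}. Thus the displacements converge along that whole subsequence.
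\end{rmk}

\section{Equivalence between $\gamma$ and $\delta_h$ without Convexity}\label{secequivalence}

The proof of the main theorem is complete. We now consider an arbitrary generalised energetic evolution $(q,\gamma)$, assuming for the moment only (H0). By (GS) and (IR) we have $\gamma\ge\delta_h$. Since $\mc K[0,\gamma(t)]\le\mc K[0,\gamma(T)]$, estimate \eqref{apriori} bounds $\|\bm v(t)'\|_2$ uniformly in $t$. Hence $S[\tau,q(t)]$ is bounded uniformly in $\tau$ and $t$. Moreover the slips $\delta(t)$ are equi-H\"older, so each $\delta_h(t)$ is continuous.

For $s\le t$, conditions (EB) and (F2) give
\[
\rho(s,t):=\mc F[s,q(t),\gamma(t)]-\mc F[s,q(s),\gamma(s)]=\int_s^t\du(\tau)\big(S[\tau,q(\tau)]-S[\tau,q(t)]\big)\d\tau.
\]
It follows that
\begin{equation}\label{remainder}
|\rho(s,t)|\le C\big(V(t)-V(s)\big),\qquad\lim_{s\to t^-}\frac{\rho(s,t)}{t-s}=0\quad\text{for a.e. }t\in(0,T).
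\end{equation}
Indeed, let $t$ be a Lebesgue point of both $\du$ and $\tau\mapsto\du(\tau)S[\tau,q(\tau)]$. Since $S[\cdot,q(t)]$ is continuous, the averages over $[s,t]$ of the two terms of the integrand both tend to $\du(t)S[t,q(t)]$.

The next result contains \cite[Theorem~4.7]{BCFR}, whose convexity, differentiability and equicontinuity hypotheses turn out to be unnecessary.

\begin{thm}[\textbf{Identification of the History Variable}]\label{equivalence}
Assume (H0) and (H5). Then every generalised energetic evolution satisfies $\gamma\wedge\bar\delta=\delta_h\wedge\bar\delta$.
\end{thm}

\begin{proof}
Otherwise $\delta_h<\gamma\wedge\bar\delta$ at some point $(\bar t,\bar x)$. By continuity in space there are numbers $0<y_0<a<b<\bar\delta$ and an interval $I\subseteq[0,L]$ of positive length on which $\delta_h(\bar t)\le y_0$ and $\gamma(\bar t)\ge b$. Set
\[
P(z):=(z\vee a)\wedge b,\qquad G(t):=\int_IP(\gamma(t,x))\d x.
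\]
Then $G$ is non-decreasing, $G(0)=a|I|$ by (ID), and $G(\bar t)=b|I|$.

Let $C_K$ be given by (H5) for $K=[0,y_0]\times[a,b]$. For $y\in[0,y_0]$ the function $z\mapsto\varphi(y,z\vee y)-C_KP(z)$ is non-decreasing in each of $[0,a]$, $[a,b]$ and $[b,+\infty)$, hence in $[0,+\infty)$. Given $s\le t\le\bar t$, we apply this with $y=\delta(t,x)$ for $x\in I$, and use the monotonicity in (H0) for $x\notin I$. We get
\[
0\le C_K\big(G(t)-G(s)\big)\le\mc F[s,q(t),\gamma(t)]-\mc F[s,q(t),\gamma(s)]\le\rho(s,t),
\]
where the last inequality is (GS) at time $s$, tested with $q(t)\in\mc A(q(s))$. By \eqref{remainder}, $G$ is absolutely continuous in $[0,\bar t\,]$ and $\dot G=0$ almost everywhere there. This contradicts $G(0)<G(\bar t)$.
\end{proof}

Under the convexity assumptions the same quantity $\rho$ gives temporal regularity, as in \cite{TM} and \cite[Proposition~4.5]{BCFR}.

\begin{prop}[\textbf{Temporal Regularity}]
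Assume (H0)--(H4). Then every generalised energetic evolution satisfies \eqref{regularity}.
\end{prop}

\begin{proof}
By \eqref{improved} and (F1) we have $c\|q(t)-q(r)\|^2\le\rho(r,t)$ for $r\le t$. So $N:=\sup_{r\in[s,t]}\|q(t)-q(r)\|$ is finite by \eqref{remainder}, and \eqref{lipschitz} yields $cN^2\le CN(V(t)-V(s))$. This is the bound on $q$, and the bound on $\delta_h$ follows as in Theorem~\ref{mainthm}.
\end{proof}

\begin{rmk}[\textbf{Nonconvex Energies}]\label{nonconvex}
By \cite[Theorem~2.11]{BCFR}, a generalised energetic evolution starting from $q^0$ exists if (H0) holds, $\varphi(0,\cdot)$ is bounded and $(q^0,\delta^0)$ is stable at time $0$. Suppose in addition that (H5) holds and, if $\bar\delta<+\infty$, that $\varphi$ is constant in $\mc T\cap\{z\ge\bar\delta\}$. Then $\mc F$ depends on $\gamma$ only through $\gamma\wedge\bar\delta$, so by Theorem~\ref{equivalence} this evolution is an energetic one. Existence alone therefore requires none of (H1)--(H4): it holds for softening materials and for laminates of any length.
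\end{rmk}

\subsection*{Conclusions}
Two separate mechanisms force the history variable to be the maximal slip. Uniform convexity does so for limits of the discrete scheme, without strict monotonicity of $\varphi$, and it gives temporal regularity at the same time. Strict monotonicity does so below the threshold $\bar\delta$ for every generalised evolution, without convexity. Both arguments use the embedding of $H^1(0,L)$ into continuous functions. It would be natural to try them on the plate models of \cite{FR,Riv}, where continuity in space comes from elliptic regularity.

\end{document}
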